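\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\gaussm}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q}}
\newcommand{\fdist}{\mathrm{d}_{\mathrm{G}}}
\newcommand{\sdist}{\mathrm{d}_{\mathrm{s}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hU}{\widehat{\mathcal{U}}}

\begin{document}

\title{Bounds for flag codes by sphere packing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kurz has extended the anticode bound from constant dimension codes to full flag codes. We give a short proof
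of his theorem by showing that it is a sphere packing bound, for spheres whose centers need not be flags.
The triangle inequality for the subspace distance replaces all lemmas of the original proof.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec_intro}

Throughout, $V=\mathbb{F}_q^v$ for a prime power $q$ and an integer $v\ge 2$. A \emph{$k$-space} is a subspace of
dimension $k$, and $U\le W$ means that $U$ is a subspace of $W$. The Gaussian coefficient $\gaussm{n}{k}$ counts the
$k$-spaces of $\mathbb{F}_q^n$; in particular, it is zero for $k<0$. A \emph{flag} is a chain of non-trivial proper
subspaces of $V$, and it is \emph{full} if it has $v-1$ members. Liebhold, Nebe, and Vazquez-Castro \cite{LNV}
introduced sets of flags as codes for network coding, extending the subspace codes of K\"otter and Kschischang
\cite{KK}. We write $A_q^f(v,d)$ for the largest size of a set of full flags with pairwise Grassmann distance at
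least $d$.

The main upper bound for $A_q^f(v,d)$ in the work of Kurz is \cite[Theorem~4.2]{Kurz}, see also the survey
\cite{survey}. It generalizes the anticode bound for constant dimension codes \cite[Theorem~5.2]{WXS}. The substance
of the theorem is that certain chains of subspaces lie in at most one codeword. In \cite{Kurz} this is shown with
families of cliques in a graph on the flags (Lemma~3.1 and Corollary~3.2). Two such families are proved to cover the
same edges (Lemma~3.8), by a case distinction that rests on a lemma about intersection dimensions and a lemma about
shrinking chains (Lemmas~3.6 and~3.7). Alonso-Gonz\'alez, Navarro-P\'erez, and Soler-Escriv\`a later characterized
the possible intersection dimensions of two flags \cite[Theorem~3.9]{ANS}, see also \cite{AN}, and derived bounds
from the subspaces that two codewords can share. We are not aware of a second proof of Kurz's theorem in its full
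generality.

The proof given here does not analyze how two flags intersect. From a chain we write down one list of subspaces, using
only the members of the chain, $\{0\}$, and $V$. The hypothesis of the theorem then says that every flag through the
chain is closer to this list than half the minimum distance. So there is at most one such codeword, by the usual
argument for minimum distance decoding. That argument is well known, see \cite[Theorem~2]{KK} and
\cite[Section~5]{LNV}, and the final count of chains is the same as in \cite{Kurz}. Our contribution is the choice of
the list, which makes the five auxiliary statements above unnecessary. Everything we use is proved below.

Section~\ref{sec_preliminaries} contains the definitions and a special case that shows the idea. The theorem is proved
in Section~\ref{sec_bounds}, where we also deduce the asymptotic bound of \cite{Kurz} from it.
Section~\ref{sec_variants} applies the argument to other types of flags and other centers, and
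Section~\ref{sec_conclusion} states two open problems.

\section{Preliminaries and a first bound}
\label{sec_preliminaries}

The \emph{subspace distance} of $U,W\le V$ is
$$
  \sdist(U,W)=\dim(U)+\dim(W)-2\dim(U\cap W).
$$
We call $U$ and $W$ \emph{incident} if one contains the other. In that case $\sdist(U,W)=|\dim(U)-\dim(W)|$.
The triangle inequality is standard, see \cite{KK}.

\begin{Lemma}
  \label{lemma_triangle}
  All subspaces $U,W,X\le V$ satisfy $\sdist(U,W)\le\sdist(U,X)+\sdist(X,W)$.
\end{Lemma}
\begin{proof}
  The claim reads $\dim(U\cap X)+\dim(W\cap X)\le\dim(X)+\dim(U\cap W)$. It holds because the sum of $U\cap X$ and
  $W\cap X$ lies in $X$ and their intersection lies in $U\cap W$.
\end{proof}

\begin{Definition}
  Let $\emptyset\neq T\subseteq\{1,\dots,v-1\}$. A \emph{word} is any list $X=(X_j)_{j\in T}$ of subspaces of $V$.
  As in \cite{NU}, the distance of two words is $\sdist(X,Y)=\sum_{j\in T}\sdist(X_j,Y_j)$. A \emph{flag of type $T$}
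  is a word $\Lambda=(W_j)_{j\in T}$ with $\dim(W_j)=j$ and $W_i\le W_j$ for $i\le j$. The \emph{Grassmann distance}
  of two such flags is
  $$
    \fdist(\Lambda,\Lambda')=\sum_{j\in T}\left(j-\dim(W_j\cap W_j')\right)=\tfrac{1}{2}\,\sdist(\Lambda,\Lambda').
  $$
\end{Definition}

Let $\cF_T$ be the set of flags of type $T$. Its subsets are called \emph{flag codes}, and $A_q^f(v,d;T)$ is the
largest size of such a code with minimum Grassmann distance at least $d$. For full flags, i.e., for
$T=\{1,\dots,v-1\}$, we drop $T$ from the notation.

\begin{Lemma}
  \label{lemma_decoding}
  Let $\cC$ be a flag code with minimum Grassmann distance at least $d$, and let $X$ be a word. Then at most one
  $\Lambda\in\cC$ satisfies $\sdist(\Lambda,X)<d$.
\end{Lemma}
\begin{proof}
  Two such codewords satisfy $2\fdist(\Lambda,\Lambda')\le\sdist(\Lambda,X)+\sdist(X,\Lambda')<2d$, so they are equal.
\end{proof}

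The following instance of Kurz's theorem shows how we will choose $X$.

\begin{Proposition}
  \label{prop_8_9}
  $$A_q^f(8,9)\le\gaussm{8}{3}=q^{15}+O\!\left(q^{14}\right)$$
\end{Proposition}
\begin{proof}
  For a $3$-space $U$ let $X=(\{0\},U,U,U,U,V,V)$. A full flag with $W_3=U$ has distance $1+1+0+1+2+2+1=8$ from $X$.
  By Lemma~\ref{lemma_decoding}, each $U$ occurs in at most one codeword.
\end{proof}

\section{Upper bounds for full flags}
\label{sec_bounds}

In this section all flags are full and the indices $i,j$ range over $1,\dots,v-1$. We keep the notation of
\cite[Definition~3.5]{Kurz}.

\begin{Definition}
  \label{def_r_bar}
  Put $m(v)_j=\min\{j,v-j\}$. For an integer vector $r$ with $\mathbf{0}\le r\le m(v)$, read componentwise, define
  $u_j=j-m(v)_j+r_j$,
  $$
    \overline{u}_j=\max\Big(\{u_i\mid i\le j\}\cup\{u_i-2(i-j)\mid i>j\}\Big),
    \quad\text{and}\quad \overline{r}_j=\overline{u}_j-j+m(v)_j.
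  $$
\end{Definition}

We abbreviate $s_j=m(v)_j-r_j=j-u_j$ and $\overline{s}_j=m(v)_j-\overline{r}_j=j-\overline{u}_j$. Since
$j-u_i=(j-i)+s_i$ and $j-u_i+2(i-j)=(i-j)+s_i$, the definition says that
\begin{equation}
  \label{eq_min}
  \overline{s}_j=\min_i\big(|j-i|+s_i\big).
\end{equation}

\begin{Theorem}[{Kurz \cite[Theorem~4.2]{Kurz}}]
  \label{thm_main}
  Let $\mathbf{0}\le r\le m(v)$ and $d>\sum_{j=1}^{v-1}\left(m(v)_j-\overline{r}_j\right)$. Write
  $\cI=\{i\mid r_i>0\}=\{k_1<\dots<k_n\}$ and $u_{k_0}=0$. Let $\cU$ be the set of chains
  $U_{k_1}\le\dots\le U_{k_n}\le V$ with $\dim(U_i)=u_i$ for all $i\in\cI$. For a full flag
  $\Lambda=(W_1,\dots,W_{v-1})$ let $\hU(\Lambda)\subseteq\cU$ consist of the chains with $U_i\le W_i$ for all
  $i\in\cI$. Then, for every full flag $\Lambda$,
  \begin{equation}
    \label{eq_counts}
    \#\cU=\prod_{l=1}^n\gaussm{v-u_{k_{l-1}}}{u_{k_l}-u_{k_{l-1}}},\qquad
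    \#\hU(\Lambda)=\prod_{l=1}^n\gaussm{k_l-u_{k_{l-1}}}{u_{k_l}-u_{k_{l-1}}},
  \end{equation}
  and
  \begin{equation}
    \label{eq_bound}
    A_q^f(v,d)\cdot\#\hU(\Lambda)\le\#\cU.
  \end{equation}
\end{Theorem}
\begin{proof}
  Fix a chain in $\cU$. For $i\notin\cI$ put $U_i=\{0\}$ if $i\le v/2$ and $U_i=V$ otherwise. Define a word $X$ by
  $X_j=U_{p(j)}$, where $p(j)$ is an index $i$ attaining the minimum in (\ref{eq_min}).

  Suppose that the chain belongs to $\hU(\Lambda)$. Then $\sdist(W_i,U_i)$ equals $i-u_i$ for $i\in\cI$ and $m(v)_i$
  for $i\notin\cI$, so it equals $s_i$ for all $i$. With $i=p(j)$, Lemma~\ref{lemma_triangle} gives
  \begin{equation}
    \label{eq_key}
    \sdist(W_j,X_j)\le\sdist(W_j,W_i)+\sdist(W_i,U_i)=|j-i|+s_i=\overline{s}_j.
  \end{equation}
  Summing over $j$ yields $\sdist(\Lambda,X)<d$. By Lemma~\ref{lemma_decoding}, the sets $\hU(\Lambda)$ are therefore
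  pairwise disjoint as $\Lambda$ runs through a code with minimum Grassmann distance at least $d$.

  Hence (\ref{eq_bound}) follows from (\ref{eq_counts}). To obtain (\ref{eq_counts}), choose the members of a chain
  in increasing order, starting from $U_{k_0}=\{0\}$. In step $l$ we choose a $(u_{k_l}-u_{k_{l-1}})$-space in
  $V/U_{k_{l-1}}$ for $\cU$, and in $W_{k_l}/U_{k_{l-1}}$ for $\hU(\Lambda)$.
\end{proof}

In \cite{Kurz} the bound is written as $A_q^f(v,d)\le\#\cU/\#\hU(\Lambda)$. This is the same as (\ref{eq_bound})
whenever the quotient is defined, which is the case exactly if $u_{k_1}\le\dots\le u_{k_n}$. Otherwise both sets
are empty.

\begin{Example}
  Let $v=6$ and $r=(0,1,0,1,0)$, so that $s=(1,1,3,1,1)$ and $\overline{s}=(1,1,2,1,1)$. A chain consists of a
  $1$-space $P$ inside a $3$-space $E$, and we may take $X=(\{0\},P,P,E,V)$. The flags with $P\le W_2$ and $E\le W_4$
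  have distance $6$ from $X$, which gives
  $A_q^f(6,7)\le\gaussm{6}{1}\gaussm{5}{2}\big/\big(\gaussm{2}{1}\gaussm{3}{2}\big)$.
\end{Example}

The asymptotic bound \cite[Proposition~4.11]{Kurz} is obtained there from a Johnson-type recursion and a reduction to
constant dimension codes. It also follows from a single choice of $r$.

\begin{Corollary}
  \label{cor_asymptotic}
  Let $d\ge 1$, $\hat{v}=\lceil 2\sqrt{d}\,\rceil\le v$, and $k=d-\lfloor(\hat{v}-1)^2/4\rfloor$. Then
  $$
    A_q^f(v,d)\le\gaussm{k}{1}^{-1}\prod_{t=\hat{v}}^{v}\gaussm{t}{1}=q^\beta+O\!\left(q^{\beta-1}\right),
    \quad\text{where }\beta=\binom{v}{2}-\binom{\hat{v}}{2}+\hat{v}-k.
  $$
\end{Corollary}
\begin{proof}
  We have $\lfloor(\hat{v}-1)^2/4\rfloor<d\le\lfloor\hat{v}^2/4\rfloor=\lfloor(\hat{v}-1)^2/4\rfloor+\lfloor\hat{v}/2\rfloor$,
  so $1\le k\le\lfloor\hat{v}/2\rfloor$. Put $h=v-\hat{v}$ and define $r$ by $s_i=0$ for $i\le h$, $s_{h+k}=k-1$, and
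  $s_i=m(v)_i$ otherwise. As $m(v)_{h+k}\ge k$, we get $\cI=\{1,\dots,h\}\cup\{h+k\}$, and the chains in $\cU$ have
  dimensions $1,\dots,h+1$. So the quotient of the numbers in (\ref{eq_counts}) is the stated bound.

  It remains to check the hypothesis on $d$. By (\ref{eq_min}) we have $\overline{s}_j=0$ for $j\le h$. For
  $1\le t<\hat{v}$, the index $i=h+t$ and, if $h>0$, the index $i=h$ give $\overline{s}_{h+t}\le\min\{t,\hat{v}-t\}$.
  For $k\le t\le\lfloor\hat{v}/2\rfloor$, the index $i=h+k$ improves this to $t-1$. Thus
  $\sum_j\overline{s}_j\le\lfloor\hat{v}^2/4\rfloor-\left(\lfloor\hat{v}/2\rfloor-k+1\right)=d-1$.
\end{proof}

Kurz conjectures, as a challenge, that this bound is tight up to terms of lower order \cite[Section~7]{Kurz}. His own
theorem rules this out: for $(v,d)=(8,9)$ we have $\beta=16$, while Proposition~\ref{prop_8_9} gives the exponent $15$.

\section{Bounds for non-full flags and other centers}
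\label{sec_variants}

This section is not needed for Theorem~\ref{thm_main}. Since Lemma~\ref{lemma_decoding} holds for every type and
every word, it can be combined with the averaging argument behind Delsarte's code-anticode bound, see
\cite{AAK,Delsarte}.

\begin{Proposition}
  \label{prop_sphere}
  For a word $X=(X_j)_{j\in T}$ let $\cB(X)=\{\Lambda\in\cF_T\mid\sdist(\Lambda,X)<d\}$. Then
  $$A_q^f(v,d;T)\cdot\#\cB(X)\le\#\cF_T.$$
\end{Proposition}
\begin{proof}
  Let $\cC\subseteq\cF_T$ have minimum Grassmann distance at least $d$, and choose $g\in\operatorname{GL}(V)$ uniformly
  at random. The group is transitive on $\cF_T$, so the expected size of $g\cC\cap\cB(X)$ is
  $\#\cC\cdot\#\cB(X)/\#\cF_T$. As $g$ preserves distances, this size never exceeds $1$ by Lemma~\ref{lemma_decoding}.
\end{proof}

If $X$ is a flag, this is the classical sphere packing bound. Words built as in the proof of Theorem~\ref{thm_main}
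give the variant suggested in \cite[Section~7]{Kurz}, where conditions $U_i\le W_i$ and $W_i\le U_i$ may be mixed.

\begin{Corollary}
  For each $i\in T$ let $U_i\le V$ be arbitrary and put $s_i=|i-\dim(U_i)|$. Let $N$ be the number of flags of type $T$
  in which $W_i$ is incident with $U_i$ for all $i\in T$. If $d>\sum_{j\in T}\min_{i\in T}\left(|j-i|+s_i\right)$, then
  $A_q^f(v,d;T)\cdot N\le\#\cF_T$.
\end{Corollary}
\begin{proof}
  Put $X_j=U_i$ for an index $i$ attaining the $j$th minimum. The estimate (\ref{eq_key}) shows that the $N$ flags lie
  in $\cB(X)$, and Proposition~\ref{prop_sphere} applies.
\end{proof}

Other centers can improve on both Theorem~\ref{thm_main} and the classical sphere packing bound.

\begin{Example}
  \label{ex_better}
  Consider full flags with $q=2$, $d=4$, and $v\ge 4$. Let $X$ arise from a full flag by replacing its $1$-space with
  $\{0\}$. A flag lies in $\cB(X)$ exactly if $W_j\neq X_j$ for at most one $j\ge 2$. There are $6$ ways to change
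  $X_2$, two ways to change each of $X_3,\dots,X_{v-1}$, and always $3$ choices for $W_1$. So
  $\#\cB(X)=3\,(1+6+2(v-3))$, and
  $$
    A_2^f(v,4)\le\#\cF/(6v+3).
  $$
  The classical sphere packing bound is $\#\cF/(2v-1)$.

  In Theorem~\ref{thm_main} we need $\sum_j\overline{s}_j\le 3$. Since $\overline{s}_j=0$ implies $s_j=0$, a chain
  prescribes all but at most three members of the flags through it. Unless the free indices are three consecutive
  ones, this leaves at most $\max\{3^3,3\cdot 21\}=63$ flags. If they are $j-1,j,j+1$, then $\overline{s}_j=1$, and
  (\ref{eq_min}) forces $s_j=1$. Then $W_j$ lies between a given $(j-1)$-space and a given $(j+2)$-space, which again
  leaves at most $3\cdot 7\cdot 3=63$ flags. Double counting gives $\#\cF\cdot\#\hU(\Lambda)\le 63\cdot\#\cU$. Hence
  Theorem~\ref{thm_main} gives nothing below $\#\cF/63$, and the bound above is strictly better for all $v\ge 11$.
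\end{Example}

\section{Conclusion and open problems}
\label{sec_conclusion}

The anticode bound and the sphere packing bound for flag codes both come from Lemma~\ref{lemma_decoding}, with
different centers. Example~\ref{ex_better} shows that neither bound is always the best one available in this way, and
we do not know which words $X$ maximize $\#\cB(X)$ for given $v$, $d$, and $q$. Since the exponent $\beta$ of
Corollary~\ref{cor_asymptotic} is not always the right one, it is also natural to ask whether the best choice of $r$ in
Theorem~\ref{thm_main} gives the order of magnitude of $A_q^f(v,d)$ for fixed $v,d$ and growing $q$.

\end{document}
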